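\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\EM}{Eudave-Mu\~noz}
\newcommand{\VS}{Valdez-S\'anchez}

\begin{document}

\title[Denominators of planar surfaces]{Denominators of boundary slopes of planar surfaces in hyperbolic link exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 57K30}
\keywords{Hyperbolic link, essential planar surface, nonintegral slope, chain link, thin position.}

\begin{abstract}
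\EM\ and Ozawa conjectured that no hyperbolic link exterior in $\mS^3$ contains an essential planar surface all of whose boundary slopes have denominator at least $2$. \VS\ recently found counterexamples with $N\geq3$ components. His surfaces are {\it spanning}, that is, they meet each boundary torus in one circle, and each has a slope of denominator exactly $2$. He proved that such a slope is unavoidable for $N=3$ and asked about $N\geq4$.

We show that it can be avoided for every $N\geq4$, and that the greatest possible value of the least denominator grows linearly: it lies between $\lfloor N/2\rfloor-2$ and $3N-3$. If no proper subset of the boundary slopes bounds a planar surface, then some denominator is at most $6$, whatever the value of $N$.

For surfaces that need not be spanning we prove that every list of $N\geq2$ denominators occurs. In particular the conjecture fails for two-component links, the one case that remained open.
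\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L=K_1\sqcup\cdots\sqcup K_N$ be a link in $\mS^3$, let $X_L$ be its exterior, and put $T_i=\partial N(K_i)$. We call a connected surface in $X_L$ {\it essential} when it is incompressible and not boundary parallel. The {\it denominator} of a slope $a/p$ on $T_i$ is its geometric intersection number $p\geq0$ with the meridian.

We borrow the following terms from \cite{EO,VS}. A surface has {\it large boundary slopes} if each of its boundary slopes has denominator at least $2$. A connected planar surface $P\subset X_L$ is {\it spanning} if it meets each $T_i$ in exactly one nontrivial circle $r_i$. In that case $(L,P)$ is a {\it link pair} of {\it type} $X_0(p_1,\dots,p_N)$, where $p_i$ is the denominator of $r_i$, and the tuple $(p_1,\dots,p_N)$ is {\it realizable}. The pair is {\it minimal} if no nonempty proper subset of $\{r_1,\dots,r_N\}$ is the boundary of a planar surface in $X_L$.

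Gordon and Luecke \cite{GL} showed that an essential planar surface in a knot exterior has integral or meridional slope. \EM\ and Ozawa \cite[Conjecture 1.1]{EO} predicted the analogue for hyperbolic links:

\medskip
{\bf Conjecture.} The exterior of a hyperbolic link in $\mS^3$ contains no essential planar surface with large boundary slopes.

\medskip
\VS\ \cite{VS} disproved this for each $N\geq3$ by means of minimal link pairs. For $N=3$ he classified the spanning counterexamples and found that all of them have $p_j=2$ for some $j$ \cite[Theorem 1.1]{VS}. His examples with $N\geq4$ \cite[Theorem 1.4]{VS} have some $p_j=2$ as well, and he asked whether this is forced. He also left open the case of nonspanning surfaces. That case includes all two-component links, since a spanning planar surface for such a link is an annulus. We know of no later progress on either problem, and we settle both here.

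Our first theorem shows that the denominator $2$ is forced only when $N=3$.

\begin{thm}\label{thmA}
Let $\ell,m,n\geq3$ be integers with $\ell$ odd. For each $N\geq4$ there is a minimal link pair $(L,P)$, with $L\subset\mS^3$ a hyperbolic link of $N$ components and $P$ essential, of type
\[
X_0(3,\,m,\,n,\,2mn-n-2)\ \text{ if }N=4,\qquad
X_0(3,\underbrace{4,\dots,4}_{N-5},\,\ell,\,m,\,n,\,(N-3)m-1)\ \text{ if }N\geq5.
\]
\end{thm}

The simplest of these types is $X_0(3,3,3,13)$. The manifolds $X_L$ in Theorem~\ref{thmA} are exteriors of closed chain links, embedded in $\mS^3$ in a nonstandard way. A different construction makes all the denominators as large as we please.

\begin{thm}\label{thmB}
Let $k\geq2$ and let $\tau_0,\tau_1,\dots,\tau_k$ be tuples of length at least two, each realizable by some link, hyperbolic or not. Then some hyperbolic link exterior in $\mS^3$ contains an essential spanning planar surface of type $X_0(k,k,\tau_0,\tau_1,\dots,\tau_k)$.
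\end{thm}

For instance, each $\tau_t$ may be any pair of coprime integers. The links in Theorem~\ref{thmB} have at least $2k+4$ components, and the pairs we construct are not minimal. The next result shows that many components and the loss of minimality are both unavoidable when $k$ is large. Its second part may be read as a corrected form of the Conjecture for spanning surfaces.

\begin{thm}\label{thmC}
Let $L\subset\mS^3$ be a hyperbolic link and let $P\subset X_L$ be an essential spanning planar surface of type $X_0(p_1,\dots,p_N)$ with large boundary slopes. Then
\begin{enumerate}
\item $p_i\leq3N-3$ for some $i$;
\item if $(L,P)$ is minimal then $p_i\leq6$ for some $i$.
\end{enumerate}
\end{thm}

Let $d(N)$ be the supremum of $\min_ip_i$ over all $N$-component pairs as in Theorem~\ref{thmC}, and let $d_0(N)$ be the supremum over the minimal ones. The results of \cite{VS} give $d(3)=2$ and $d(N)\geq d_0(N)\geq2$. We obtain the order of growth of both functions.

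\begin{cor}\label{cor}
For every $N\geq4$,
\[
\max\{3,\lfloor N/2\rfloor-2\}\leq d(N)\leq3N-3
\qquad\text{and}\qquad 3\leq d_0(N)\leq6.
\]
\end{cor}

We do not determine the exact values. In particular we do not know whether $d_0(N)=3$.

\medskip
Once the surface is allowed to meet a boundary torus more than once, every restriction on the denominators disappears. This includes the condition $\gcd(p_1,\dots,p_N)=1$, which holds for spanning surfaces by \cite[\S1.2]{EO}.

\begin{thm}\label{thmD}
Let $N\geq2$ and $p_1,\dots,p_N\geq2$ be arbitrary integers. There is a hyperbolic link $L\subset\mS^3$ of $N$ components and an essential planar surface in $X_L$ that meets every torus $T_i$, with slope of denominator $p_i$ on $T_i$.
\end{thm}

Together with \cite{GL}, this shows that the Conjecture holds for $N$-component links if and only if $N=1$. For knots, arbitrary denominators can be obtained at the cost of positive genus; see \cite{OR}.

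\medskip
Here is the plan of the paper, with the origin of the methods. Section~\ref{pre} collects our tools, chiefly the results of Myers \cite{My} on excellent 1-manifolds. Theorem~\ref{thmA} is proved in Section~\ref{chain}, where hyperbolicity comes from a theorem of Neumann and Reid \cite{NR}. The exceptional fillings that we use for $N=4,5$ are among those classified by Martelli, Petronio and Roukema \cite{MPR}, although we verify them directly. Section~\ref{large} contains the proof of Theorem~\ref{thmB}. In Section~\ref{upper} we prove Theorem~\ref{thmC} and Corollary~\ref{cor}, using Gabai's thin position \cite{Ga} and graphs of intersection in the manner of \cite{CGLS,Go,GL}. Theorem~\ref{thmD} is proved in Section~\ref{nonsp}.

\section{Preliminaries}\label{pre}

Manifolds are compact and orientable, and surfaces in 3-manifolds are properly embedded unless the context indicates otherwise. We write $M|F$ for the manifold $M$ cut along a surface $F$, and $F^+,F^-$ for the two copies of $F$ in $\partial(M|F)$. The geometric intersection number of two slopes is denoted by $\Delta$.

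The exterior of a hyperbolic link is irreducible and contains no essential disk or annulus. Hence it has the following property:
\begin{enumerate}
\item[(H)] a connected planar surface in $X_L$ whose boundary is nonempty and consists of nontrivial circles on distinct tori $T_i$ has at least three boundary circles.
\end{enumerate}
In such an exterior a connected incompressible surface with nontrivial boundary circles, other than an annulus, is boundary incompressible. Note also that the surface $P$ of a minimal pair is incompressible, since a compression would divide $\partial P$ between two planar surfaces.

\subsection{Changing the meridians}\label{mer}
Suppose that surgery on a link $C\subset\mS^3$ along slopes $s_1,\dots,s_N$ yields $\mS^3$. The cores of the surgery solid tori then form a link $L\subset\mS^3$ with $X_L=X_C$, and a slope $r$ on the $i$th boundary torus has denominator $\Delta(r,s_i)$ with respect to $L$. That distinct links may share an exterior was already noted in connection with the Conjecture in \cite[\S1.1]{EO}.

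As a special case, suppose that some components $C_j$ of $C$ form a trivial link. We may take $s_j=1/n_j$ on these and the meridian on the others. The old meridian of $C_j$ acquires denominator $|n_j|$, and the denominators on the other components do not change.

\subsection{Oriented sums}\label{sum}
Let $F,G\subset M$ be oriented surfaces that meet transversely in arcs. Smoothing these arcs in agreement with the orientations gives the {\it oriented sum} $P=F+G$. It satisfies $\chi(P)=\chi(F)+\chi(G)$ and $[\partial P]=[\partial F]+[\partial G]$ in $H_1(\partial M)$.

There are four quadrants around each arc. The smoothing rounds off the quadrant on the positive side of both surfaces and the quadrant on the negative side of both, and it joins the other two through a channel. A cross section of this channel is a disk in $M|P$ which meets each of $P^+$ and $P^-$ in one arc. We call it a {\it channel disk}; it is a product disk in the sense of Gabai's theory of sutured manifolds. Cutting $M|P$ along all the channel disks gives back $M$ cut along $F\cup G$.

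\subsection{Excellent manifolds}
A connected 3-manifold is {\it excellent} if it is irreducible, boundary irreducible, anannular and atoroidal, is not a ball, and contains a two-sided incompressible surface. A link with excellent exterior is hyperbolic by Thurston's theorem \cite{Th}. A properly embedded 1-manifold is {\it excellent} if its exterior is.

\begin{lem}[{\cite[Theorem 1.1]{My}}]\label{myers}
If $M$ is a connected 3-manifold with no sphere in its boundary, then every nonempty properly embedded 1-manifold in $M$ is homotopic, relative to its boundary, to an excellent one.\qed
\end{lem}

\begin{lem}\label{glue}
Let $F$ be a surface in a connected 3-manifold $M$. Suppose that each component of $F$ has negative Euler characteristic, that each circle of $\partial F$ is nontrivial in $\partial M$, and that each component of $M|F$ is excellent. Then $M$ is excellent, $F$ is incompressible, and each circle of $\partial F^\pm$ is nontrivial in $\partial(M|F)$.
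\end{lem}

\begin{proof}
The circles $\partial F^\pm$ divide $\partial(M|F)$ into $F^+\cup F^-$ and a complementary surface, and neither has a disk component. So none of these circles is trivial, and both surfaces are incompressible in the boundary irreducible manifold $M|F$. Myers' gluing lemma \cite[Lemma 2.1]{My} states that $M$ is excellent when these two surfaces are incompressible, the components of $M|F$ are excellent, and the components of $F$ have negative Euler characteristic.
\end{proof}

\subsection{A test for incompressibility}
For the surfaces $P$ of Theorems~\ref{thmB} and \ref{thmD} the manifold $X_L|P$ is boundary reducible, so we need a separate criterion.

\begin{lem}\label{inc}
Let $P\subset M$ be a surface and put $W=M|P$ and $S=P^+\cup P^-$. Let $\mc D\subset W$ be a union of disjoint properly embedded disks, each meeting $S$ in a nonempty collection of arcs. Put $W'=W|\mc D$, and let $S'\subset\partial W'$ be $S$ cut along these arcs. Suppose that
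\begin{enumerate}
\item[(a)] $W'$ is boundary irreducible;
\item[(b)] each circle of $\partial S'$ is nontrivial in $\partial W'$;
\item[(c)] for each copy $D'\subset\partial W'$ of a disk of $\mc D$, distinct arcs of $D'\cap S'$ lie on distinct circles of $\partial S'$.
\end{enumerate}
Then $P$ is incompressible.
\end{lem}

\begin{proof}
Otherwise choose a compression disk $Z\subset W$ for $S$, transverse to $\mc D$, so that $Z\cap\mc D$ has as few components as possible. Surgery of $Z$ along an innermost subdisk of $\mc D$ shows that no component is a circle. Suppose that an arc of $Z\cap\mc D$ has both ends on the same arc of $\mc D\cap S$. Surgery along an outermost such arc in $\mc D$ splits $Z$ into two disks with fewer intersections, and one of them still compresses $S$. So there is no such arc.

If $Z\cap\mc D\neq\emptyset$, an outermost arc in $Z$ therefore cuts off a disk in $W'$ whose boundary, by (c), crosses some circle of $\partial S'$ exactly once. This contradicts (a). Hence $Z\subset W'$. By (a) the circle $\partial Z$ bounds a disk in $\partial W'$, and by (b) this disk lies in $S'$, contrary to the choice of $Z$.
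\end{proof}

\section{Minimal pairs in chain link exteriors}\label{chain}

We first find a spanning planar surface with integral and meridional slopes for a chain link. We then look for a surgery to $\mS^3$ whose slopes are all far from those of the surface.

\subsection{Closed chains}
For $N\geq4$, a {\it closed $N$-chain} is a link $C=C_1\sqcup\cdots\sqcup C_N$ of trivial knots arranged along an unknotted loop, each clasping the next, with any number of half twists inserted in the loop. The $C_i$ bound disks $D_i$ such that cyclically consecutive disks meet in one clasp arc and all other pairs are disjoint. These are the links $C(N,s)$, $s\in\mZ$, of Neumann and Reid, who proved that $C(N,s)$ is hyperbolic if and only if $\{|N+s|,|s|\}\not\subset\{0,1,2\}$ \cite[Theorem 5.1]{NR}. Thus all closed $N$-chains with $N\geq5$ are hyperbolic, and exactly one closed 4-chain is not.

Let $U$ be obtained from a Hopf link $A\sqcup B$ by replacing $A$ with two 0-framed parallel copies $A_1,A_2$, and $B$ with two such copies $B_1,B_2$. In the order $A_1,B_1,A_2,B_2$ this is a closed 4-chain. Since $A_1$ and $A_2$ cobound an annulus, $U$ is the nonhyperbolic one.

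For a closed chain $C$ let $\sigma(C)=\pm1$ be the product of the linking numbers of cyclically consecutive components. It does not depend on orientations, and $\sigma(U)=1$. We record the consequence.

\begin{lem}\label{hyp}
A closed $N$-chain $C$ is hyperbolic if $N\geq5$, or if $N=4$ and $\sigma(C)=-1$.\qed
\end{lem}

\begin{lem}\label{surf}
The exterior of a closed $N$-chain $C$, $N\geq4$, contains a spanning planar surface $P$ with slopes
\[
(r_1,\dots,r_N)=(-1,\underbrace{-2,\dots,-2}_{N-4},-1,\infty,\infty),
\]
and the pair $(C,P)$ is minimal.
\end{lem}

\begin{proof}
Orient $C_1,\dots,C_{N-2}$ so that $\lk(C_i,C_{i+1})=1$ for $1\leq i\leq N-3$. Let $P$ be the oriented sum of the pants $D_i\cap X_C$, $1\leq i\leq N-2$, so that $\chi(P)=2-N$.

For $i\leq N-2$ the boundary of $P$ on $\partial N(C_i)$ is obtained by smoothing one longitude $\lambda_i$ with one or two meridians $\mu_i$. It is a single circle, of class $\lambda_i-\sum_j\lk(C_i,C_j)\mu_i$, where $j\leq N-2$ and $j\neq i$. On each of the last two tori $P$ has a single meridian. This gives the stated slopes. Each of the pants remains connected when cut along its clasp arcs, and the $i$th one meets both $\partial N(C_i)$ and $\partial N(C_{i+1})$. So $P$ is connected. Having $N$ boundary circles, it is planar.

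Filling $X_C$ along the $r_i$ is surgery on an open chain with coefficients $-1,-2,\dots,-2,-1$. This blows down to a 0-framed trivial knot, so $H_1(X_C)\cong\mZ^N$ modulo the classes $[r_i]$ is $\mZ$. Hence every linear relation among the $[r_i]$ is a multiple of $[\partial P]=0$, and no nonempty proper subset of them bounds an orientable surface.
\end{proof}

\subsection{Surgeries that yield $\mS^3$}\label{moves}
We use two standard moves of the surgery calculus; see \cite[Chapter 9]{Ro}.

\medskip
{\bf (M1)} Suppose that a component $C_i$ of a closed $N$-chain, $N\geq5$, has coefficient $\ve=\pm1$. Blowing it down produces a clasp between $C_{i-1}$ and $C_{i+1}$ and subtracts $\ve$ from their coefficients. The result is a closed $(N-1)$-chain describing the same manifold. The new linking number is $-\ve\lk(C_{i-1},C_i)\lk(C_i,C_{i+1})$, so $\sigma$ is multiplied by $-\ve$. The move takes place near $D_i$ and commutes with inserting half twists elsewhere. Therefore the inverse move, a blow-up, is available at any clasp of any closed chain and for either sign $\ve$.

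\medskip
{\bf (M2)} Give $A_1,B_1,A_2,B_2\subset U$ the coefficients $a/b,\ c/e,\ 1/m,\ 1/n$. Twisting along the annulus between $A_1$ and $A_2$ makes the surgery on $A_2$ trivial and changes $a/b$ to $a/(b+ma)$. The same applies to $B_1$ and $B_2$. We are left with a surgery on the Hopf link, which is $\mS^3$ provided that
\begin{equation}\label{det}
ac-(b+ma)(e+nc)=\pm1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \S\ref{mer} and Lemma~\ref{surf}, it is enough to find a hyperbolic closed $N$-chain and a surgery $(s_1,\dots,s_N)$ on it that yields $\mS^3$, such that the numbers $\Delta(r_i,s_i)$ are the required denominators in some order. Minimality depends only on the exterior and the surface, and it implies that $P$ is essential.

\medskip
{\bf Case 1:} $N\geq5$.

Write $\ell=2q+1$ and give $U$ the coefficients $-1/m,\ 1/q,\ 1/m,\ 1/n$. Here $b+ma=0$ and $ac=-1$, so \eqref{det} holds. Blow up $N-4$ times with $\ve=1$, first between $A_1$ and $B_1$, and afterwards always between $A_1$ and the newest component. We obtain a closed $N$-chain, hyperbolic by Lemma~\ref{hyp}, with coefficients
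\[
(s_1,\dots,s_N)=\Bigl(N-4-\frac1m,\ 1,\ \underbrace{2,\dots,2}_{N-5},\ 1+\frac1q,\ \frac1m,\ \frac1n\Bigr).
\]
Their distances from the slopes of Lemma~\ref{surf} are $(N-3)m-1,\ 3,\ 4,\dots,4,\ \ell,\ m,\ n$.

\medskip
{\bf Case 2:} $N=4$.

Give $U$ the coefficients $n/(1-mn),\ -2/1,\ 1/m,\ 1/n$. The left side of \eqref{det} is $-2n-(1-2n)=-1$. Blow up once with $\ve=1$ between $A_1$ and $B_1$. Now $B_1$ has coefficient $-1$, and we blow it down. The first move changes the sign of $\sigma$ and the second does not, so the resulting closed 4-chain is hyperbolic by Lemma~\ref{hyp}. Its coefficients are
\[
(s_1,\dots,s_4)=\Bigl(1+\frac{n}{1-mn},\ 2,\ 1+\frac1m,\ \frac1n\Bigr),
\]
and their distances from $(-1,-1,\infty,\infty)$ are $2mn-n-2,\ 3,\ m,\ n$.
\end{proof}

\section{Spanning surfaces with all denominators large}\label{large}

\subsection{Realizable tuples}
The following tuples will serve as input for Theorem~\ref{thmB}. The triples among them appear in \cite[\S1.2]{EO} and \cite[Theorem 1.2]{VS}.

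\begin{lem}\label{seed}
Every pair of coprime integers $a,b\geq2$ is realizable. So is every tuple $(a,a+1,n_1,\dots,n_j)$ with $a,n_1,\dots,n_j\geq2$.
\end{lem}

\begin{proof}
Identify the exterior of the Hopf link with $T\times[0,1]$, where $T$ is a torus, and use the two meridians as a basis of $H_1(T)$. If $\gamma\subset T$ is a circle of class $(a,b)$, the annulus $\gamma\times[0,1]$ realizes the pair. When $b=a+1$, a circle of class $(1,1)$ in $T\times\{1/2\}$ is a trivial knot which meets the annulus once. Take $j$ nearby 0-framed parallel copies of it. They form a trivial link and each meets the annulus once. Now apply \S\ref{mer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
The proof has five steps.

\medskip
{\bf (I):} {\it The initial surfaces.}

For $0\leq t\leq k$ choose a pair $(L_t,P_t)$ realizing $\tau_t$, and let $n_t\geq2$ be the number of components of $L_t$. Let $c$ be a trivial knot, and let $c_1,\dots,c_k\subset\partial N(c)$ be longitudes bounding disjoint disks $\delta_1,\dots,\delta_k$ in its exterior. Place the pairs $(L_t,P_t)$ in disjoint small balls that miss $N(c)$ and these disks, with the $t$th ball next to $\delta_t$ for $t\geq1$.

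Put $F_0=P_0$. For $t\geq1$ let $F_t$ be the planar surface obtained by joining $\delta_t$ to $P_t$ with a thin tube, so that $\chi(F_t)=1-n_t<0$. The surfaces $F_0,\dots,F_k$ are disjoint in the exterior $X$ of $c\sqcup L_0\sqcup\cdots\sqcup L_k$.

The manifold $Y=X|(F_0\cup\cdots\cup F_k)$ is connected, because the two sides of $F_t$ are joined by an annulus in $\partial N(L_t)$. Its boundary is made of annuli and copies of the $F_t$, and so contains no sphere.

\medskip
{\bf (II):} {\it The link $L$.}

Put $J=[0,k+1]$ and write $N(c)=R_0\times J$, where $R_0$ is an annulus with boundary circles $\gamma_0,\gamma_*$ and $c_t=\gamma_0\times\{t\}$. Choose a point $z\in\intr F_0$. By Lemma~\ref{myers} there is an excellent pair of arcs in $Y$ joining the two copies of $z$ to two points of $\gamma_*\times J$. Let $E\subset Y$ be their exterior. In $X$ the two arcs form one arc $\alpha$, which crosses $F_0$ once and misses the other $F_t$.

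Extend the product structure of $N(c)$ over the 1-handle $N(\alpha)$, so that
\[
N(c)\cup N(\alpha)=R\times J\qquad\text{and}\qquad F_0\cap N(\alpha)=e\times J,
\]
where $R$ is $R_0$ with a band attached to $\gamma_*$ and $e$ is the cocore of the band. Since $R\times J$ is orientable, $R$ is a pants. Its boundary consists of $\gamma_0$ and two circles $\gamma_1,\gamma_2$, which are joined by $e$.

For $i=1,2$ let $N(K_i)$ be the product of $J$ with a thin collar of $\gamma_i$ in $R$, and let $K_i$ be the core of this solid torus. Define
\[
L=K_1\sqcup K_2\sqcup L_0\sqcup\cdots\sqcup L_k,
\]
a link of $N=2+\sum_tn_t$ components. If $R'\subset R$ is the pants left after removing the two collars, then $X_L$ is the union of $R'\times J$ and the exterior of $\alpha$ in $X$.

\medskip
{\bf (III):} {\it The surface $P$.}

Let $F=F_0\cap X_L$. This is $F_0$ with two disks removed, and its new boundary circles are meridians of $K_1$ and $K_2$. For $1\leq t\leq k$ let $G_t=F_t\cup(R'\times\{t\})$. Orient the $G_t$ so that the sheets $R'\times\{t\}$ are coherent, let $G$ be their union, and orient $F$ arbitrarily. We have $\chi(F)=-n_0$ and $\chi(G_t)=-n_t$. The intersection $F\cap G_t$ is the single arc $e_t=(e\cap R')\times\{t\}$, which runs from $T_1$ to $T_2$.

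Set $P=F+G$, so that $\chi(P)=2-N$. On each of $T_1,T_2$ we have smoothed $k$ coherent longitudes with one meridian, and the result is a single circle of denominator $k$. On the remaining tori $\partial P$ agrees with the $\partial P_t$. Every piece into which the arcs $e_t$ cut $F$ or $G$ meets $T_1$, so $P$ is connected. Therefore $P$ is a spanning planar surface of type $X_0(k,k,\tau_0,\dots,\tau_k)$.

\medskip
{\bf (IV):} {\it Claim: $L$ is hyperbolic.}

Let $M=X_L|F$, let $G'_t\subset M$ be $G_t$ cut along $e_t$, and put $G'=\bigcup_t G'_t$. Cutting $R'$ along $e$ gives an annulus $R''$ that has $\gamma_0$ as a boundary circle. So $G'_t$ is $F_t$ with a collar added, and $\chi(G'_t)<0$.

Likewise $M|G'$ is the union of $E$ and the solid tori $R''\times[t,t+1]$, $0\leq t\leq k$. Each of these is attached to $E$ along one annulus, whose core is a longitude of the solid torus. Hence $M|G'$ is homeomorphic to $E$ and is excellent.

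The circles of $\partial P_t$ are nontrivial in $\partial M$. So is the remaining circle of $\partial G'_t$, since it crosses a meridian of $K_1$ exactly once. By Lemma~\ref{glue}, $M$ is excellent. Since $\chi(F)<0$ and the circles of $\partial F$ are nontrivial in $\partial X_L$, a second application of Lemma~\ref{glue} shows that $X_L$ is excellent.

\medskip
{\bf (V):} {\it Claim: $P$ is essential.}

Apply Lemma~\ref{inc} with $\mc D$ the union of the $k$ channel disks of \S\ref{sum}. Then $W'\cong M|G'$, so (a) holds. Each channel disk has one arc on $P^+$ and one on $P^-$, so (c) holds.

The arcs $e_t$ cut $F$ into $k$ pieces. As the sheets of $G$ are coherent, each piece lies on the positive side of $G$ along one arc and on the negative side along another. The components of $S'$ are obtained by joining pieces of $F$ and $G$ across the rounded quadrants only. Thus a component of $S'$ in $P^+$ is some $G'_t$ joined along an arc to the piece of $F$ on its positive side, and similarly for $P^-$. Such a component contains a copy of $\partial P_t$, so it is not a disk. The rest of $\partial W'$ is fibered by intervals running from $P^+$ to $P^-$, and so consists of annuli. This proves (b).

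Hence $P$ is incompressible. It meets several boundary tori, so it is not boundary parallel.\qed

\medskip
These pairs are not minimal, because $F_1\cup(\gamma_0\times[1,2])\cup F_2$ is a planar surface with boundary $\partial P_1\sqcup\partial P_2$.

\section{Upper bounds for the least denominator}\label{upper}

Throughout this section $(L,P)$ is as in Theorem~\ref{thmC}. By (H) we have $N\geq3$.

\subsection{A second planar surface}

\begin{lem}\label{level}
After an isotopy of $P$, there is a connected planar surface $Q\subset X_L$, transverse to $P$, such that
\begin{enumerate}
\item $Q$ has at least three boundary circles, and they meet $\partial P$ minimally; all are meridians, except possibly for one longitude on a torus that contains no other circle of $\partial Q$;
\item no circle of $P\cap Q$ bounds a disk in $Q$;
\item no three arcs of $P\cap Q$ cut off pairwise disjoint disks from $P$.
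\end{enumerate}
\end{lem}

\begin{proof}
{\bf Case 1:} {\it Some component of $L$ is a trivial knot.}

Span this component by a disk that meets the rest of $L$ transversely in as few points as possible, and let $Q$ be the part of the disk in $X_L$. By (H) there are at least two such points, and by minimality $Q$ is incompressible. Both $P$ and $Q$ are then incompressible and boundary incompressible. So they can be isotoped to meet minimally on the boundary, with every arc and circle of intersection essential in both.

\medskip
{\bf Case 2:} {\it No component of $L$ is a trivial knot.}

We adapt the argument of \cite[Lemma 4.4]{Ga}. Put $L$ in thin position for the standard height function $h$. Let $b$ be the height of the lowest maximum of $L$ and $a$ the height of the highest minimum below it. The levels between $a$ and $b$ meet $L$ in at least four points, for otherwise some component would have only one maximum. Fix $a<a'<b'<b$, with $a'$ near $a$ and $b'$ near $b$. Take $N(L)$ so thin that $Q_t=h^{-1}(t)\cap X_L$ has meridional boundary for all $t\in[a',b']$.

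Call an arc of $P\cap Q_t$ {\it high} if it cuts off a disk from $P$ together with an arc of $\partial P$ whose interior lies above $Q_t$. Define {\it low} arcs symmetrically. Put $P$ in the usual normal form:
\begin{itemize}
\item $\partial P$ is transverse to the meridians of $L$;
\item $h|_P$ is Morse over $[a',b']$, with at most one critical point on each level and none on the two end levels;
\item $Q_{a'}$ has a low arc and $Q_{b'}$ has a high arc.
\end{itemize}
For the last condition, make one sheet of $P$ a small vertical half disk at the minimum of height $a$, and do the same at the maximum of height $b$.

No regular level has both a high arc and a low arc. Indeed, the two disks would be disjoint in $P$, and they would guide an isotopy of an arc of $L$ above the level and an arc of $L$ below it onto arcs of the level sphere with disjoint interiors. If these share both endpoints, then a component of $L$ lies in a sphere and is trivial. Otherwise the move of \cite[Lemma 4.4]{Ga}, which pushes a maximum below a minimum or cancels the two, reduces the width of $L$.

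Suppose that every regular level had at least three arcs that are high or low. Then there would be a critical level with three low arcs just below it and three high arcs just above it. A critical point affects at most two arcs, so one of the low arcs would persist above the critical level, a contradiction.

Hence some regular level $Q=Q_t$ has at most two arcs that are high or low. Every disk cut off from $P$ by an arc of $P\cap Q$ contains an outermost arc, and that arc is high or low. So (1) and (3) hold. Finally, since $P$ is incompressible and $X_L$ is irreducible, the circles of $P\cap Q$ that bound disks in $Q$ can be removed by isotopies of disks in $\intr P$. This leaves the arcs unchanged and gives (2).
\end{proof}

\subsection{Parallel edges}
Regard the circles of $\partial Q$ as the vertices, and the arcs of $P\cap Q$ as the edges, of a graph $\Gamma$ in the 2-sphere. A meridional vertex on $T_i$ has valence $p_i$. No vertex is isolated, since the slopes of $P$ are large. Two edges are {\it parallel} if they cobound a disk in $Q$ together with two arcs of $\partial Q$.

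Orient $P$ and $Q$. A vertex on $T_i$ meets only one circle of $\partial P$, namely $r_i$, and all its points of intersection with $r_i$ have the same sign. The two ends of an edge have opposite signs; this is the parity rule of \cite{CGLS}. Hence {\it $\Gamma$ is bipartite}, and in particular it has no loops.

\begin{lem}\label{par}
A family of mutually parallel edges of $\Gamma$ has at most $N-1$ members. If $(L,P)$ is minimal, it has at most two.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_k$ be consecutive parallel edges joining vertices $v\subset T_i$ and $w\subset T_j$. Since $N\geq3$ we may assume that $k\geq3$, and we must show that $k\leq N-1$ and that $(L,P)$ is not minimal. We call the circles $r_l$ with $l\neq i,j$ the {\it holes} of $P$.

Let $f_t\subset Q$ be the disk between $e_t$ and $e_{t+1}$. By Lemma~\ref{level}(2) its interior misses $P$, so it is properly embedded in $X_L|P$. Since $v$ always crosses $r_i$ in the same direction, we may number the edges so that $f_t$ meets $P^+$ in $e_t^+$ and $P^-$ in $e_{t+1}^-$ for every $t$.

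Give $T_i$ a flat metric in which $r_i$ and the circles of $\partial Q$ are geodesics, and identify $r_i$ with $\mR/\mZ$. The annulus $T_i|r_i$ is fibered by segments parallel to $\partial Q$. There is a constant $\theta_i$ such that the segment starting at $x\in r_i^+$ ends at $x+\theta_i\in r_i^-$. In particular the ends of $e_1,e_2,\dots$ on $v$ form an arithmetic progression in $r_i$ with difference $\theta_i$. For an arc $I\subset r_i$ let $\rho(I)$ be the rectangle formed by the segments from $I^+$ to $(I+\theta_i)^-$. We use the same notation on $T_j$.

\medskip
{\bf Case 1:} $i\neq j$.

The $k$ edges cut $P$ into $k$ regions. Suppose that the region between $e_s$ and $e_t$ has no hole. As in \cite[Lemma 2.1]{Go}, its union with the disk of $Q$ between $e_s$ and $e_t$ is an embedded annulus, here running from $T_i$ to $T_j$. Each boundary circle of this annulus consists of two geodesic segments of different slopes, and so is nontrivial. This contradicts (H). Thus every region contains a hole, and $k\leq N-2$.

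Now cut $P$ along $e_1,e_2,e_3$ only. Let $\Lambda$ be the region between $e_1$ and $e_2$, and $\Lambda'$ the region between $e_2$ and $e_3$. The ends of the three edges on $r_i$ are distinct points $x,\,x+\theta_i,\,x+2\theta_i$, so we may take $0<|\theta_i|<1/2$. Then $I=\Lambda\cap r_i$ is the short arc from $x$ to $x+\theta_i$, and $\Lambda'\cap r_i=I+\theta_i$. In the same way, if $I'=\Lambda\cap r_j$ then $\Lambda'\cap r_j=I'+\theta_j$. Therefore
\[
f_1\cup\rho(I)\cup f_2\cup\rho(I')
\]
is an annulus in $X_L|P$ that joins the outer boundary circle of $\Lambda^+$ to that of $(\Lambda')^-$. Its union with these two regions is a connected planar surface. Push this surface slightly off $P^+\cup P^-$, and push the two rectangles into the interior. We obtain a planar surface in $X_L$ with one boundary circle of slope $r_l$ for each hole $r_l$ in $\Lambda\cup\Lambda'$, and with no other boundary. Hence $(L,P)$ is not minimal.

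\medskip
{\bf Case 2:} $i=j$.

Let $I_1\subset r_i$ be an arc of length at most $1/2$ bounded by the ends of $e_1$. Then $I_t=I_1+(t-1)\theta_i$ is bounded by the ends of $e_t$. The edges are disjoint in the planar surface $P$, so their pairs of ends are unlinked in $r_i$. Two of the arcs $I_t$ cannot be nested, since they have equal length, and they are too short to cover $r_i$. Hence they are pairwise disjoint. So are the regions $\Lambda_t\subset P$ cut off by the circles $e_t\cup I_t$.

Let $h_t$ be the number of holes in $\Lambda_t$. Then $\sum_th_t\leq N-1$, and by Lemma~\ref{level}(3) at most two of the $h_t$ vanish. In particular, not all of them vanish.

The annulus $f_t\cup\rho(I_t)$ joins the outer boundary circles of $\Lambda_t^+$ and $\Lambda_{t+1}^-$. As in Case 1, we obtain a connected planar surface in $X_L$, possibly a sphere, whose boundary corresponds to the holes in $\Lambda_t\cup\Lambda_{t+1}$. For some $t$ this boundary is nonempty, so $(L,P)$ is not minimal.

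Moreover, by (H) each sum $h_t+h_{t+1}$ is zero or at least $3$. If no $h_t$ vanishes, then $\sum_th_t\geq k$. Otherwise some zero term is adjacent to a nonzero term, which must be at least $3$, and then $\sum_th_t\geq3+(k-3)=k$. In both cases $k\leq N-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Keep one edge from each family of parallel edges of $\Gamma$. The resulting graph is bipartite, with $V\geq3$ vertices and $E$ edges, and each of its disk faces has at least four sides. Its other faces have Euler characteristic at most zero. Thus $2\leq V-E+E/2$, which means that
\[
\sum_v(4-\deg v)=4V-2E\geq8.
\]
Each term is at most $3$, so at least three vertices have degree at most $3$. By Lemma~\ref{level}(1) one of these is a meridian, say of $K_i$. The $p_i$ edges of $\Gamma$ at this vertex fall into at most three parallel families. Lemma~\ref{par} gives $p_i\leq3(N-1)$, and $p_i\leq6$ if the pair is minimal.
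\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds are Theorem~\ref{thmC}, and $d(N)\geq d_0(N)\geq3$ by Theorem~\ref{thmA}. Suppose that $k=\lfloor N/2\rfloor-2\geq2$. Take $\tau_1=\cdots=\tau_k=(k,k+1)$. Take $\tau_0=(k,k+1)$ if $N$ is even and $\tau_0=(k,k+1,k)$ if $N$ is odd. These tuples are realizable by Lemma~\ref{seed}, so Theorem~\ref{thmB} gives $d(N)\geq k$.
\end{proof}

\section{Nonspanning planar surfaces}\label{nonsp}

We start from a boundary parallel annulus in a knot exterior and puncture it with a trivial link until it becomes essential.

\begin{proof}[Proof of Theorem~\ref{thmD}]
The proof has four steps.

\medskip
{\bf (I):} {\it The construction.}

Let $K_1$ be any knot, let $N'\supset N(K_1)$ be a larger concentric tubular neighborhood, and put $X'=\mS^3\setminus\intr N'$. Let $A'\subset X'$ be a boundary parallel annulus whose slope has denominator $p_1$. It divides $X'$ into two pieces $V_1,V_2$. Extend $A'$ by two radial annuli across $N'\setminus\intr N(K_1)$ to an annulus $A\subset X_{K_1}$.

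For $2\leq j\leq N$ choose distinct points $z_j\in\intr A'$. Choose also pairwise disjoint standard meridian disks $m_j^1,m_j^2$ of $N'$, and points $y_j^i\in(\partial m_j^i\cap V_i)\setminus A'$. Each of these disks meets $A$ in $2p_1$ radial arcs, which lie alternately in the two radial annuli.

By Lemma~\ref{myers}, for $i=1,2$ there is an excellent system of arcs $\alpha_2^i,\dots,\alpha_N^i\subset V_i$, where $\alpha_j^i$ joins $y_j^i$ to $z_j$. Let $E_i\subset V_i$ be its exterior, and put $\alpha_j=\alpha_j^1\cup\alpha_j^2$. Join $m_j^1$ to $m_j^2$ by a thin band along $\alpha_j$ that meets $A'$ in one short {\it cross arc} through $z_j$. This produces disjoint disks $D_2,\dots,D_N$. Set
\[
K_j=\partial D_j,\qquad C=K_1\sqcup\cdots\sqcup K_N,\qquad P=A\cap X_C.
\]
The surface $P$ is connected and planar. It has two boundary circles of denominator $p_1$ on $T_1$, and $4p_1+2$ meridians on each of the other tori.

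\medskip
{\bf (II):} {\it Claim: $C$ is hyperbolic.}

Let $Q$ be the union of the pants $D_j\cap X_C$, and let $Y$ be the exterior of the arcs $\alpha_j$ in $X'$. The manifold $X_C|Q$ is the exterior of $N(K_1)\cup D_2\cup\cdots\cup D_N$. Expanding $N(K_1)$ radially to $N'$ identifies it with $Y$, and identifies $P$ cut along $Q$ with $P'=A'\cap Y$.

The surface $P'$ is an annulus with $N-1$ holes, so $\chi(P')<0$. Its boundary circles are nonseparating in $\partial Y$, and $Y|P'=E_1\sqcup E_2$. By Lemma~\ref{glue}, $Y$ is excellent. By Lemma~\ref{glue} applied to $Q$, so is $X_C$.

\medskip
{\bf (III):} {\it Claim: $P$ is essential.}

The radial arcs and the cross arcs cut $Q$ into disks, which are properly embedded in $X_C|P$. Apply Lemma~\ref{inc} with $\mc D$ their union. Then $W'=E_1\sqcup E_2$ and $S'$ consists of the two copies of $P'$. So (a) holds, and (b) is part of Lemma~\ref{glue}.

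Each disk of $\mc D$ meets $P$ in one arc from each of the two radial annuli and in at most one cross arc. In $P'$ the copies of the first two lie on the two different circles of $\partial A'$, and the copies of a cross arc lie on the circle around $z_j$. So (c) holds and $P$ is incompressible. It meets several boundary tori, so it is essential.

\medskip
{\bf (IV):} {\it The denominators.}

The disks $D_j$ show that $K_2\sqcup\cdots\sqcup K_N$ is a trivial link. Perform $1/p_j$ surgery on $K_j$ for each $j\geq2$. By \S\ref{mer} we obtain a link $L\subset\mS^3$ with $X_L=X_C$, for which the slope of $P$ on $T_i$ has denominator $p_i$ for every $i$.
\end{proof}

If the surface may miss some of the boundary tori, then four boundary circles suffice, and both the knot and the slope can be prescribed.

\begin{prop}
Let $K\subset\mS^3$ be a knot, $r$ a slope on $\partial N(K)$, and $N\geq2$. Then $K$ is a component of a hyperbolic $N$-component link whose exterior contains an essential four-punctured sphere with all its boundary on $\partial N(K)$, of slope $r$.
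\end{prop}

\begin{proof}
Take two nested boundary parallel annuli of slope $r$ in $X_K$. By Lemma~\ref{myers}, the solid torus between them contains an excellent arc joining one annulus to the other. Tubing the annuli along this arc gives a four-punctured sphere $P$. One side of $P$ is the exterior of the arc. The other side is connected and has boundary of genus two, so it contains an excellent link $L'$ of $N-1$ components. By Lemma~\ref{glue}, the link $K\sqcup L'$ is hyperbolic and $P$ is incompressible in its exterior. Since $P$ has nontrivial boundary circles and is not an annulus, it is not boundary parallel.
\end{proof}

\end{document}
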